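# Finite choice, convex choice and repeated queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Roux and Pauly showed that one query to convex choice in dimension $m$ can select a point from a closed $k$-element set if and only if $k\le m+1$. They deduced that convex choice becomes strictly harder with the dimension. We extend both statements to any finite number of queries, with exact thresholds.

Consecutive queries in dimensions $m_1,\dots,m_r$ can select from a $k$-element set if and only if $k\le (m_1+1)\cdots(m_r+1)$. Parallel queries in dimensions $m_1\ge\dots\ge m_r$ solve convex choice in dimension $n$ if and only if $n\le m_1+\lfloor m_2/2\rfloor+\dots+\lfloor m_r/2\rfloor$. In particular, no finite number of parallel one-dimensional queries solves the planar problem, whereas $n-1$ planar queries are necessary and sufficient in dimension $n\ge2$.

## 1 Introduction

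A closed choice principle asks for a point of a non-empty closed set that is known only through an enumeration of its complement. Such principles serve as benchmarks in the Weihrauch lattice [1, 3]. We consider choice $\mathrm{XC}_n$ for convex subsets of $[0,1]^n$, and choice $\mathrm C_{\sharp=k}$ and $\mathrm C_{\sharp\le k}$ for sets with exactly, or at most, $k$ points. The degree of $\mathrm{XC}_1$ is that of the intermediate value theorem [2].

The main result of Le Roux and Pauly [7, Corollary 3.24, Theorem 3.30] is that $\mathrm C_{\sharp=k}$ and $\mathrm C_{\sharp\le k}$ reduce to $\mathrm{XC}_m$ exactly when $k\le m+1$. It yields the hierarchy $\mathrm{XC}_m<_{\mathrm W}\mathrm{XC}_{m+1}$. These statements concern a single query. Kihara and Pauly [6] later proved $\mathrm{XC}_2\nleq_{\mathrm W}\mathrm{XC}_1\times\mathrm{XC}_1$ and $\mathrm{XC}_1\star\mathrm{XC}_1\nleq_{\mathrm W}\mathrm{XC}_m$ for all $m$. So dimensions do not simply add when queries are combined.

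We determine two exact laws for such combinations. For consecutive queries, Theorem 3.4 gives
$$\mathrm C_{\sharp=k}\le_{\mathrm W}\mathrm{XC}_{m_r}\star\dots\star\mathrm{XC}_{m_1}\iff k\le\prod_{i=1}^r(m_i+1),$$
and the same for $\mathrm C_{\sharp\le k}$. For parallel queries with $m_1\ge\dots\ge m_r$, Theorem 4.5 gives
$$\mathrm{XC}_n\le_{\mathrm W}\mathrm{XC}_{m_1}\times\dots\times\mathrm{XC}_{m_r}\iff n\le m_1+\sum_{i=2}^r\lfloor m_i/2\rfloor .$$

The cases $r=1$ are the main result and the hierarchy of [7]. The first separation quoted from [6] is the case $n=r=2$, $m_1=m_2=1$ of the second law. That law also contains new reductions, the smallest being $\mathrm{XC}_3\le_{\mathrm W}\mathrm{XC}_2\times\mathrm{XC}_2$. It implies that under finite parallelization the dimension hierarchy collapses to exactly two levels.

Section 2 develops two separation techniques. Sections 3 and 4 each construct a reduction and then use one of the techniques to prove it optimal. Section 5 compares the arguments with earlier ones.

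### 1.1 Weihrauch reducibility

We refer to [3] for background. A *problem* is a partial multivalued function between represented spaces. A *realizer* maps each name of an instance to a name of a solution. We have $f\le_{\mathrm W}g$ if there are computable partial maps $H,K$ with the following property. For each name $p$ of an $f$-instance, $H(p)$ names a $g$-instance, and $K(p,q)$ names a solution of the former whenever $q$ names a solution of the latter.

The product $f\times g$ solves one instance of each factor. We write $f^r$ for the $r$-fold product, and $f^*$ for the version in which $r$ is part of the input.

The compositional product $\star$ is associative and monotone, and has the following standard description (see [3, 5]). We have $f\le_{\mathrm W}g_r\star\dots\star g_1$ if and only if there is a *protocol* consisting of computable partial maps $H_1,\dots,H_r,K$. On a name $p$ of an $f$-instance, the $i$-th query is $H_i(p,q_1,\dots,q_{i-1})$. It must name a $g_i$-instance whenever $q_1,\dots,q_{i-1}$ name solutions of the earlier queries. If all the $q_i$ name solutions, then $K(p,q_1,\dots,q_r)$ must name a solution of the $f$-instance.

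### 1.2 Finite choice, convex choice and threads

A closed subset of Cantor space or of $[0,1]^n$ is named by a list of basic open balls whose union is its complement. The empty ball is allowed. Any prefix of a name of $A$ extends to a name of any closed subset of $A$. By compactness, an inclusion of $A$ in an open set is forced by a finite prefix of the name, and the point of a singleton is computable from its name.

**Definition 1.1** ([7]). The problems $\mathrm C_{\sharp=k}$ and $\mathrm C_{\sharp\le k}$ ask for a point of a non-empty closed subset of $\{0,1\}^{\mathbb N}$ with exactly, respectively at most, $k$ elements. The problem $\mathrm{XC}_n$ asks for a point of a non-empty closed convex subset of $[0,1]^n$.

Clearly $\mathrm{XC}_a\le_{\mathrm W}\mathrm{XC}_{a+1}$ and $\mathrm{XC}_a\times\mathrm{XC}_b\le_{\mathrm W}\mathrm{XC}_{a+b}$. An instance $A$ of $\mathrm{XC}_n$ can equivalently be named by rational polytopes $[0,1]^n=A_0\supseteq A_1\supseteq\cdots$ with intersection $A$. One obtains them as convex hulls of the dyadic cubes not yet excluded (compare [7, Proposition 1.5]).

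We use three classical facts about non-empty compact convex sets [10].

- Those contained in a fixed cube form a compact space in the Hausdorff metric (Blaschke).
- If $C+E\subseteq D+E$, then $C\subseteq D$ (cancellation).
- If $C\subseteq\mathbb R^d$ has interior points, then it contains an ellipsoid whose $d$-fold dilation about its centre contains $C$ (John).

The next definition is a variant of the trees of constant width used in [7]. Let $[k]=\{1,\dots,k\}$.

**Definition 1.2.** An instance of $\mathrm{Th}_k$ is any sequence $p=(p_t)_{t\in\mathbb N}$ of maps $p_t:[k]\to[k]$. A solution is a *thread*, that is, a sequence $(v_t)$ with $p_t(v_{t+1})=v_t$ for all $t$. The restriction of $\mathrm{Th}_k$ to sequences that are eventually equal to $\mathrm{id}$ is denoted by $\mathrm{Th}^0_k$.

We view $p$ as a forest with $k$ vertices on each level, where $p_t$ sends a vertex on level $t+1$ to its parent. By König's lemma, the vertices on level $t$ that lie on a thread form the non-empty set
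$$L_t(p)=\bigcap_{s\ge t}\operatorname{im}(p_t\circ\dots\circ p_s).$$
Since $p_t$ maps $L_{t+1}(p)$ onto $L_t(p)$, the size of $L_t(p)$ is non-decreasing in $t$.

**Proposition 1.3.** $\mathrm{Th}^0_k\le_{\mathrm W}\mathrm C_{\sharp=k}\le_{\mathrm W}\mathrm C_{\sharp\le k}\le_{\mathrm W}\mathrm{Th}_k$.

*Proof.* An instance of $\mathrm{Th}^0_k$ has exactly $k$ threads. We can compute the set of threads as a closed subset of $[k]^{\mathbb N}$ and embed it in Cantor space. The second reduction is trivial.

For the third, present the input as the set of paths of a binary tree $T$. For each $t$, find $s_t\ge t$ such that at most $k$ words of length $t$ have an extension of length $s_t$ in $T$. Choose the $s_t$ increasing. List these words using exactly $k$ entries, with repetitions if necessary. Let $p_t$ send each entry of list $t+1$ to an entry of list $t$ that it extends. A thread of $p$ then gives a path of $T$. ∎

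## 2 Two separation techniques

The first technique is a numerical invariant that is submultiplicative under composition. The second replaces a reduction by a geometric relation between convex sets.

### 2.1 Layer technique

A function is *piecewise continuous* if its domain is a countable union of relatively closed sets on each of which it is continuous. This property is preserved by restriction, pairing and composition.

**Definition 2.1.** Let $\operatorname{lay}(f)$ be the least $l$ for which $f$ has a realizer whose domain splits into $l$ sets, called *layers*, on each of which the realizer is piecewise continuous. The layers need not be definable in any sense.

**Proposition 2.2.** If $f\le_{\mathrm W}g_r\star\dots\star g_1$, then $\operatorname{lay}(f)\le\prod_i\operatorname{lay}(g_i)$.

*Proof.* Run the protocol with realizers that witness the values $\operatorname{lay}(g_i)$. Classify the inputs by the tuple of layers into which their $r$ queries fall. On each class, the resulting realizer of $f$ is obtained from piecewise continuous functions by pairing and composition. ∎

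**Proposition 2.3.** $\operatorname{lay}(\mathrm{XC}_m)\le m+1$.

*Proof.* For $0\le d\le m$, let $X_d$ consist of the names of the instances of dimension $d$. Consider a projection $\pi$ onto $d$ of the coordinates and a non-degenerate closed rational cube $Q\subseteq\mathbb R^d$. The names in $X_d$ of sets $A$ with $Q\subseteq\pi(A)$ form a relatively closed set. For such $A$, the map $\pi$ is injective on $A$. Hence the fibre of $A$ over the centre of $Q$ is a singleton, and its point can be computed.

These countably many relatively closed sets $C_0,C_1,\dots$ cover $X_d$. On a given name, use the procedure of the first $C_i$ that contains it. Each set $C_i\setminus\bigcup_{j<i}C_j$ is relatively $F_\sigma$, so this realizer is piecewise continuous on $X_d$. ∎

Layers alone cannot give a lower bound for sets of known cardinality, because $\mathrm{Th}^0_k$ has a countable domain and hence a single layer. The following compactness argument removes this obstacle.

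**Lemma 2.4** (Delay). Let $g=\mathrm{XC}_{m_r}\star\dots\star\mathrm{XC}_{m_1}$. If $\mathrm{Th}^0_k\le_{\mathrm W}g$, then $\mathrm{Th}_k\le_{\mathrm W}g$.

*Proof.* Take a protocol $H_1,\dots,H_r,K$ for $\mathrm{Th}_k^0$. We name points of cubes by signed-digit expansions. Every digit sequence is then a name, and the tuples $q=(q_1,\dots,q_r)$ range over a computably compact space. We name queries by decreasing sequences of non-empty rational polytopes, starting with the cube. This format is decidable, so we may assume that on every input each $H_i$ prints a finite or infinite sequence of this kind.

Call $q$ *$s$-settled for $p$* if at least one of the following holds.

1. Some $H_i(p,q_1,\dots,q_{i-1})$ prints a polytope that does not contain the point named by $q_i$.
2. Every $H_i(p,q_1,\dots,q_{i-1})$ prints at least $s$ polytopes, and the output of $K(p,q)$ begins with $v_0,\dots,v_s\in[k]$ such that $p_t(v_{t+1})=v_t$ for $t<s$.

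This condition is semidecidable. By compactness, the set $O_s$ of those $p$ for which every $q$ is $s$-settled is effectively open, uniformly in $s$.

Every instance of $\mathrm{Th}^0_k$ belongs to every $O_s$. Indeed, if (1) fails, then by induction each $q_i$ solves the $i$-th query, so (2) holds.

Conversely, the protocol is correct on every $p\in\bigcap_sO_s$. To see this, suppose that $q_1,\dots,q_i$ solve the first $i$ queries, where $0\le i\le r$. Successively choose each later $q_j$ to name a point common to all polytopes printed by $H_j$. Then (1) fails, so (2) holds for all $s$. Thus every query is a valid name and $K$ prints a thread.

Now let $p$ be arbitrary. We compute
$$p^*=\mathrm{id}^{n_0}\,p_0\,\mathrm{id}^{n_1}\,p_1\,\mathrm{id}^{n_2}\cdots,$$
where $\mathrm{id}^n$ denotes a block of $n$ identity maps. The block $\mathrm{id}^{n_s}$ is prolonged until we have verified that all extensions of the current prefix lie in $O_s$. This happens eventually, since prolonging it forever would give an instance of $\mathrm{Th}^0_k$.

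The protocol therefore finds a thread of $p^*$. Its values on the successive blocks form a thread of $p$. ∎

### 2.2 Simulation technique

Let $\mathcal K$ be the space of non-empty closed convex subsets of $[0,1]^n$. Let $\mathcal B$ be the space of products $B=B_1\times\dots\times B_r$ of such subsets $B_i\subseteq[0,1]^{m_i}$. Both spaces are compact in the Hausdorff metric. A subscript $i$ on a member of $\mathcal B$ denotes its $i$-th factor.

**Definition 2.5.** Given $\mathcal G\subseteq\mathcal K\times\mathcal B$, call $B$ a *partner* of $A$ if $(A,B)\in\mathcal G$. A closed set $\mathcal G$ is a *simulation* if it has the following two properties.

- **(S1)** If $B$ is a partner of $A$, then every $A'\in\mathcal K$ with $A'\subseteq A$ has a partner $B'\subseteq B$.
- **(S2)** Partners of disjoint sets are disjoint.

**Proposition 2.6.** If $\mathrm{XC}_n\le_{\mathrm W}\mathrm{XC}_{m_1}\times\dots\times\mathrm{XC}_{m_r}$, then there is a simulation in which $[0,1]^n$ has a partner.

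*Proof.* Let $H,K$ witness the reduction. For a name $p$ of an instance $A(p)$, let $B(p)\in\mathcal B$ be the product named by $H(p)$. If $p'$ is sufficiently close to $p$, then $B(p')$ lies in any prescribed neighbourhood of $B(p)$.

Fix a name $\bar p$ of $[0,1]^n$. Let $\mathcal G$ consist of all limits of pairs $(A(p^j),B(p^j))$ with $p^j\to\bar p$. This set is closed, by a diagonal argument, and it contains $([0,1]^n,B(\bar p))$.

For (S1), let $(A,B)$ be such a limit and let $A'\subseteq A$. Write $\varepsilon_j$ for the Hausdorff distance between $A(p^j)$ and $A$. The sets
$$A'_j=\{a\in A(p^j):\operatorname{dist}(a,A')\le\varepsilon_j\}$$
belong to $\mathcal K$ and converge to $A'$. Choose a name $\tilde p^j$ of $A'_j$ that shares with $p^j$ a prefix of length at least $j$. Make this prefix long enough that $B(\tilde p^j)$ lies in the $2^{-j}$-neighbourhood of $B(p^j)$. Then $\tilde p^j\to\bar p$, and any accumulation point of the $B(\tilde p^j)$ is a partner of $A'$ contained in $B$.

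For (S2), note first that every partner is contained in $B(\bar p)$. For each $x\in B(\bar p)$, fix a Cauchy name $q_x$ that satisfies its error bounds strictly. Points converging to $x$ then have names converging to $q_x$. Let $\varphi(x)$ be the point named by $K(\bar p,q_x)$.

Let $(A,B)=\lim_j(A(p^j),B(p^j))$ with $p^j\to\bar p$, and let $x\in B$. Choose points of $B(p^j)$ converging to $x$, with names $q^j\to q_x$. The point named by $K(p^j,q^j)$ lies in $A(p^j)$, and these points converge to $\varphi(x)$. Hence $\varphi(B)\subseteq A$ for all $(A,B)\in\mathcal G$, which implies (S2). ∎

## 3 Finite choice by consecutive queries

### 3.1 A combinatorial argument

We only need the following weak consequence of $\mathrm{XC}_1$.

**Lemma 3.1.** Let a finite or infinite word $w$ over a fixed finite alphabet be given by a non-decreasing sequence of prefixes with union $w$. One query to $\mathrm{XC}_1$ suffices to find an infinite word extending $w$.

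*Proof.* Assign non-degenerate closed rational intervals $I_u\subseteq[0,1]$ to the finite words $u$. Do this so that, as $c$ ranges over the letters, the $I_{uc}$ are disjoint subintervals of $I_u$. Ask for a point $x$ in the intersection of the $I_u$ over all finite prefixes $u$ of $w$.

Having printed $u$, search for a letter $c$ such that $x\notin I_{uc'}$ for all $c'\ne c$, and print it. Such a letter exists by disjointness. If $w$ properly extends $u$, then it must be the next letter of $w$. ∎

**Proposition 3.2.** $\mathrm{Th}_{a(b+1)}\le_{\mathrm W}\mathrm{Th}_a\star\mathrm{XC}_1^b$ for all $a,b\ge1$.

*Proof.* Put $k=a(b+1)$, let $p$ be the input, and write $L_t=L_t(p)$.

For $1\le j\le b$ we generate a word $w_j$ whose letters are subsets of $[k]$. Once its first $t$ letters are known, we search for $s$ such that $\operatorname{im}(p_t\circ\dots\circ p_s)$ has at most $ja$ elements. We then append this image. Since $|L_t|$ is non-decreasing, $w_j(t)$ is defined exactly when $|L_t|\le ja$.

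Using Lemma 3.1 in parallel, extend each $w_j$ to an infinite word $c_j$. Put $c_{b+1}(t)=[k]$ for all $t$. For $1\le j\le b+1$ we then have
$$|L_t|\le ja\quad\Longrightarrow\quad L_t\subseteq c_j(t)\ \text{ and }\ |c_j(t)|\le ja.\tag{3.1}$$

The *rank* of a vertex on level $t$ is the least $j$ such that it belongs to $c_j(t)\cap\dots\cap c_{b+1}(t)$. We compute sets $S_t\subseteq[k]$ as follows. On level $0$ every vertex is a *candidate*, and on level $t+1$ the candidates are the children of the members of $S_t$. Order the candidates on level $t$ by increasing rank, breaking ties by their number. Let $S_t$ consist of the first $a$ of them, or of all of them if there are fewer.

We claim that $S_t$ meets $L_t$. By induction, some candidate belongs to $L_t$. Choose $j$ with $(j-1)a<|L_t|\le ja$. By (3.1), every member of $L_t$ has rank at most $j$. Every vertex of rank at most $j$ belongs to $c_j(t)$, and $|c_j(t)\setminus L_t|<a$. So fewer than $a$ candidates precede the first candidate from $L_t$. This proves the claim.

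Thus $1\le|S_t|\le a$ and $p_t(S_{t+1})\subseteq S_t$ for all $t$. Listing each $S_t$ with exactly $a$ entries gives an instance of $\mathrm{Th}_a$. Any of its threads yields a thread of $p$. ∎

### 3.2 Application of the layer technique

**Proposition 3.3.** $\operatorname{lay}(\mathrm{Th}_k)\ge k$.

*Proof.* For a finite sequence $w$ of maps and a non-empty set $U\subseteq[k]$, let
$$P(w,U)=\{p: p\text{ extends }w\text{ and }U\subseteq L_{|w|}(p)\}.$$
This set is compact, and it contains $w\,\mathrm{id}\,\mathrm{id}\cdots$. Fix a realizer $F$. We show by downward induction on $j=|U|$ that $P(w,U)$ cannot be covered by $k-j$ sets on which $F$ is piecewise continuous. The case $j=k$ is trivial, and the case $j=1$ proves the proposition.

Suppose that $j<k$ and that $P=P(w,U)$ has such a cover. By the Baire category theorem, there are a member $X$ of the cover and a closed set $C$ such that $F$ is continuous on $X\cap C$ and $X\cap C\cap P$ is dense in a non-empty relatively open set $O\subseteq P$. Then $O\subseteq C$, so $F$ is continuous on $X\cap O$.

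After shrinking $O$, we may assume two things. First, $O$ consists of the members of $P$ that begin with some fixed extension $w'$ of $w$. Second, all threads $F(p)$ with $p\in X\cap O$ have the same vertex $v$ on level $|w|$.

Write $U=\{u_1,\dots,u_j\}$ so that $v\notin\{u_2,\dots,u_j\}$, and put $t=|w'|$. Since $O$ is non-empty, each $u_l$ has a descendant $u'_l$ on level $t$. Define $\alpha(l)=u'_l$ for $l\le j$, and $\alpha(l)=u'_1$ for $l>j$. Then
$$P'=P(w'\alpha,[j+1])\subseteq O.$$
It suffices to show that $P'$ misses $X$. For then $k-j-1$ sets cover $P'$, contrary to the induction hypothesis.

Suppose that $p\in X\cap P'$. Let $z$ be the vertex of $F(p)$ on level $t+1$. It descends from $v$, so $z\notin\{2,\dots,j\}$. Pick $z'\in\{1,j+1\}\setminus\{z\}$. By continuity there is $s>t$ such that $F(p')$ passes through $z$ for all $p'\in X\cap O$ beginning with $p_0\cdots p_{s-1}$.

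In $p$, each of the vertices $z',2,\dots,j$ on level $t+1$ has a descendant on level $s$. Let $\beta$ be a map whose image consists of one such descendant for each of them. The members of $P$ beginning with $p_0\cdots p_{s-1}\beta$ form a relatively open subset of $O$. It is non-empty, since we may continue with identities. Hence it contains some $p'\in X$. But no thread of $p'$ passes through $z$, which is a contradiction. ∎

**Theorem 3.4.** For positive integers $k,m_1,\dots,m_r$, the following are equivalent:

1. $k\le(m_1+1)\cdots(m_r+1)$.
2. $\mathrm C_{\sharp\le k}\le_{\mathrm W}\mathrm{XC}_1^{m_r}\star\dots\star\mathrm{XC}_1^{m_1}$.
3. $\mathrm C_{\sharp\le k}\le_{\mathrm W}\mathrm{XC}_{m_r}\star\dots\star\mathrm{XC}_{m_1}$.
4. $\mathrm C_{\sharp=k}\le_{\mathrm W}\mathrm{XC}_{m_r}\star\dots\star\mathrm{XC}_{m_1}$.

*Proof.* For $(1)\Rightarrow(2)$ we may assume equality in (1). Apply Proposition 1.3, then apply Proposition 3.2 $r$ times, and note that $\mathrm{Th}_1$ is computable. The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are immediate.

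If (4) holds, then Proposition 1.3 and Lemma 2.4 reduce $\mathrm{Th}_k$ to the same composition. Propositions 3.3, 2.2 and 2.3 now give $k\le\operatorname{lay}(\mathrm{Th}_k)\le\prod_i(m_i+1)$. ∎

**Corollary 3.5.** Selecting a point from a $k$-element set takes exactly $\lceil\log_{m+1}k\rceil$ consecutive queries to $\mathrm{XC}_m$. Moreover, $\mathrm{XC}_n\le_{\mathrm W}\mathrm{XC}_{m_r}\star\dots\star\mathrm{XC}_{m_1}$ implies $n+1\le\prod_i(m_i+1)$.

*Proof.* Both statements follow from Theorem 3.4. For the second, use $\mathrm C_{\sharp\le n+1}\le_{\mathrm W}\mathrm{XC}_n$. ∎

## 4 Convex choice by parallel queries

### 4.1 Tree choice

A planar convex set can encode a shrinking subtree of a finitely branching tree. We show that this is enough to gain one dimension.

Let $\mathcal T$ be a finitely branching rooted tree in which the list of children of each node is computable. We write $\sigma\preceq\tau$ if $\tau$ is $\sigma$ or a descendant of $\sigma$, and $|\tau|$ for the depth of $\tau$. A *subtree with root $\sigma$* is a set of nodes with least element $\sigma$ that contains all nodes between $\sigma$ and any of its members. A *walk* starts at the root of $\mathcal T$. At each node it either moves to a child or announces that it stops.

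**Lemma 4.1.** Let subtrees $T_0\supseteq T_1\supseteq\cdots$ of $\mathcal T$ be given by their characteristic functions and their roots $\sigma_s$. With one query to $\mathrm{XC}_2$ we can compute a walk such that, for every $s$, the node $\sigma_s$ is visited and every visited node $\tau\succeq\sigma_s$ belongs to $T_s$.

*Proof.* Compute for each node $\tau$ a rational point and non-degenerate rational intervals
$$t_\tau\in J_\tau\subseteq(a_\tau,b_\tau)\subseteq[0,1],$$
where $J_\tau$ is closed and has length at most $2^{-|\tau|}$. Arrange that the intervals $(a_\rho,b_\rho)$ of the children $\rho$ of $\tau$ are disjoint subsets of $J_\tau\setminus\{t_\tau\}$. Put $\gamma_\tau=(t_\tau,t_\tau^2)$.

The affine function $g_\rho(x_1,x_2)=(a_\rho+b_\rho)x_1-a_\rho b_\rho-x_2$ satisfies $g_\rho(t,t^2)=(t-a_\rho)(b_\rho-t)$. Let $\varepsilon_\rho>0$ be the minimum of this expression over $t\in J_\rho$. Then
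$$g_\rho(\gamma_\tau)\ge\varepsilon_\rho\ \text{ if }\rho\preceq\tau,\qquad g_\rho(\gamma_\tau)\le0\ \text{ otherwise}.\tag{4.1}$$

Let $C_s$ be the closed convex hull of $\{\gamma_\tau:\tau\in T_s\}$. For $l\ge|\sigma_s|$, the nodes of $T_s$ of depth at most $l$ determine $C_s$ up to Hausdorff distance $3\cdot2^{-l}$. So we can compute $\bigcap_sC_s$ as an instance of $\mathrm{XC}_2$. Let $x$ be a solution.

At the current node, wait for each child $\rho$ until either $g_\rho(x)>0$ or $g_\rho(x)<\varepsilon_\rho$ is confirmed. If the first outcome occurs for some child, move to such a child. Otherwise stop.

If we move to $\rho$, then by (4.1) every $T_s$ contains a node $\tau\succeq\rho$. Hence $\rho$ is comparable with $\sigma_s$, and $\rho\in T_s$ if $\rho\succeq\sigma_s$. If $\rho\preceq\sigma_s$, then $g_\rho\ge\varepsilon_\rho$ on $C_s$, so the walk cannot stop at the parent of $\rho$. Therefore it reaches $\sigma_s$. ∎

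In the next reduction, the nodes of the tree are histories of polytopes approximating the input. If the input has interior points, the walk passes through polytopes whose slightly shrunken copies lie inside it. If the input is flat, its approximations map almost isometrically into one dimension less, and the other query locates a point. One decoding procedure covers both cases.

**Proposition 4.2.** $\mathrm{XC}_{n+1}\le_{\mathrm W}\mathrm{XC}_n\times\mathrm{XC}_2$ for all $n\ge1$.

*Proof.* Put $d=n+1$, $\square=[-1,1]^d$ and $w_j=4d^2\,2^{-j}$. Distances and widths are Euclidean. For a rational polytope $P$, let $\iota(P)$ be the largest $t$ such that $P$ contains a translate of $t\square$. This rational number is computable by linear programming.

*The tree.* A *label* is a pair $(j,P)$, where $j\ge1$ and $P\subseteq[0,1]^d$ is a polytope with vertices in $4^{-j}\mathbb Z^d$ such that
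$$2^{-j-1}<\iota(P)\le2^{-j+1}.$$
Its *core* is the rational polytope $Q=\{x:x+4^{-j}\square\subseteq P\}$. We need two estimates.

- Every $x\in P$ is within $w_j$ of $Q$. Indeed, let $c+\iota(P)\square\subseteq P$ and $\eta=4^{-j}/\iota(P)<2^{-j+1}$. Then $(1-\eta)x+\eta c$ belongs to $Q$ and is within $\eta\sqrt d$ of $x$.
- $P$ has width less than $w_j$ in some direction. Indeed, the shortest semi-axis of an ellipsoid inside $P$ is at most $\sqrt d\,\iota(P)$. John's theorem then gives a direction of width at most $2d^{3/2}\iota(P)<w_j$.

The root of $\mathcal T$ has the label $(1,[0,1]^d)$. A node labelled $(j,P)$ has one child for each label $(j,P')$ with $P'\subsetneq P$, and one for each label $(j+1,P')$ with $P'\subseteq P$. We write $P_\sigma$, $Q_\sigma$ and $w_\sigma$ for the polytope, the core and the number $w_j$ belonging to a node $\sigma$. There are finitely many labels for each $j$. So $\mathcal T$ is finitely branching, and $w_\sigma\to0$ along every infinite branch.

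*Flattening.* We compute rational affine isometries $\theta_\sigma$ of $\mathbb R^d$ such that $\theta_\sigma(P_\sigma)$ has width at most $w_\sigma$ in the last coordinate direction $\mathbf e$. At the root take the identity. If a child $\tau$ of $\sigma$ has $w_\tau=w_\sigma$, put $\theta_\tau=\theta_\sigma$.

Otherwise $w_\tau=w_\sigma/2$. Rational unit vectors are dense in the sphere, so we can find one, $u$, such that $\langle u,\mathbf e\rangle\ge0$ and $P'=\theta_\sigma(P_\tau)$ has width at most $w_\tau$ in direction $u$. Let $R$ be the reflection in the hyperplane orthogonal to $u+\mathbf e$ through a vertex $c$ of $P'$. Its linear part exchanges $u$ and $-\mathbf e$, so $\theta_\tau=R\circ\theta_\sigma$ has the required property. For $x\in P'$ we have
$$|Rx-x|=\frac{2\,|\langle x-c,u+\mathbf e\rangle|}{|u+\mathbf e|}\le\sqrt2\,(w_\tau+w_\sigma)\le6(w_\sigma-w_\tau).$$

Let $\pi_\sigma:\mathbb R^d\to\mathbb R^n$ be $\theta_\sigma$ followed by deletion of the last coordinate. The width bound and a telescoping sum give
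$$|x-x'|\le|\pi_\sigma x-\pi_\sigma x'|+w_\sigma\qquad(x,x'\in P_\sigma),\tag{4.2}$$
$$|\pi_\tau x-\pi_\sigma x|\le6(w_\sigma-w_\tau)\qquad(\sigma\preceq\tau,\ x\in P_\tau).\tag{4.3}$$
Let $B_\sigma$ be the closed $6w_\sigma$-neighbourhood of $\pi_\sigma(P_\sigma)$. It is compact and convex. By (4.3), $\sigma\preceq\tau$ implies $B_\tau\subseteq B_\sigma$.

*The queries.* Let the input $A$ be named by polytopes $A'_s$. Put $A_0=[0,1]^d$ and $A_{s+1}=\frac12(A_s+A'_{s+1})$. Then $A'_{s+1}\subseteq A_{s+1}\subseteq A_s$ and $\iota(A_{s+1})\ge\iota(A_s)/2$. The intersection $A_\infty$ satisfies $A_\infty=\frac12(A_\infty+A)$, so it equals $A$ by cancellation.

Define $j_s$ by $2^{-j_s-1}<\iota(A_s)\le2^{-j_s}$. Then $j_0=1$ and $j_{s+1}\in\{j_s,j_s+1\}$. Divide $[0,1]^d$ into closed cubes of side $4^{-j_s}$, and let $P_s$ be the convex hull of those that meet $A_s$. We have
$$P_{s+1}\subseteq P_s,\qquad A_s\subseteq P_s\subseteq A_s+4^{-j_s}\square.\tag{4.4}$$
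By cancellation, $\iota(P_s)\le\iota(A_s)+4^{-j_s}$, so $(j_s,P_s)$ is a label. Again by cancellation, its core lies in $A_s$. These labels determine nodes $\sigma_s$, where $\sigma_0$ is the root and $\sigma_{s+1}$ is either $\sigma_s$ or a child of it. Put
$$T_s=\{\tau\succeq\sigma_s: Q_\rho\subseteq A_s\text{ whenever }\sigma_s\preceq\rho\preceq\tau\}.$$
These sets are decidable from the input. Since $Q_{\sigma_s}\subseteq A_s$, the set $T_s$ is a subtree with root $\sigma_s$, and $T_{s+1}\subseteq T_s$.

We use $\mathrm{XC}_2$ to obtain a walk as in Lemma 4.1. In parallel, we use $\mathrm{XC}_n$ to obtain a point $z\in\bigcap_sB_{\sigma_s}$, after a fixed rescaling of $B_{\sigma_0}$ into the unit cube.

*Decoding.* Follow the walk. At a node $\tau$, search simultaneously for a confirmation that $z\notin B_\tau$ and for a rational point $x_\tau\in P_\tau$ with $|\pi_\tau x_\tau-z|<7w_\tau$. At least one search succeeds. If the first finishes first, abandon the walk. Otherwise *accept* $\tau$, and compute a rational point $y_\tau\in Q_\tau$ with $|y_\tau-x_\tau|\le w_\tau$.

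For accepted nodes $\sigma\preceq\tau$, inequality (4.3) gives
$$|\pi_\sigma x_\sigma-\pi_\sigma x_\tau|\le7w_\sigma+7w_\tau+6(w_\sigma-w_\tau)\le14w_\sigma.$$
By (4.2), it follows that $|y_\sigma-y_\tau|\le17w_\sigma$.

The walk begins with the nodes $\sigma_s$, and all of them are accepted because $z\in B_{\sigma_s}$. Let $y$ be $y_\tau$ for the last accepted node $\tau$ if there is one, and $\lim y_\tau$ otherwise. To compute $y$ within $\varepsilon$, proceed until the walk stops, is abandoned, or reaches an accepted node with $17w_\tau<\varepsilon$.

It remains to show that $y\in A$. Suppose first that $\sigma_s$ is eventually equal to $\sigma$. Then every visited node $\tau\succeq\sigma$ lies in all $T_s$, so $Q_\tau\subseteq A$. As $\sigma$ is accepted and $A$ is closed, $y\in A$. Otherwise $j_s\to\infty$ and $y=\lim_sy_{\sigma_s}$. Since $y_{\sigma_s}\in Q_{\sigma_s}\subseteq A_s$, we again have $y\in A$. ∎

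### 4.2 Application of the simulation technique

For non-negative integers $e_1,\dots,e_r$, put
$$N(e_1,\dots,e_r)=\max_i\lceil e_i/2\rceil+\sum_i\lfloor e_i/2\rfloor .$$
If $e_1$ is the largest entry, this equals $e_1+\sum_{i\ge2}\lfloor e_i/2\rfloor$. The function $N$ is monotone and is at least as large as each entry. Lowering $c$ entries by at least two each lowers $N$ by at least $c$.

A *convex body* in $\mathbb R^e$ is a compact convex set with interior points. A *facet* is an intersection with a supporting hyperplane that has dimension $e-1$. A convex body has at most countably many facets, since their relative interiors are disjoint non-empty open subsets of its boundary.

**Lemma 4.3.** Let $L^j$ be pairwise distinct supporting hyperplanes of a convex body $C\subseteq\mathbb R^e$. If non-empty compact convex sets $E^j\subseteq C\cap L^j$ converge to $E$, then $\dim E\le e-2$.

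*Proof.* The set $E$ is a convex subset of the boundary of $C$, so it lies in a supporting hyperplane $L$. Suppose that $\dim E=e-1$. Then $C$ coincides with a half-space bounded by $L$ inside a small open ball $V$ around a relative interior point of $E$. So $L$ is the only supporting hyperplane through a point of $C\cap V$. Almost all $E^j$ meet $V$, and hence almost all $L^j$ equal $L$. This is a contradiction. ∎

The following proof cuts infinitely many long thin facets into a convex set. Each cut is chosen to force new facets in two factors of a partner. In the limit, a loss of two dimensions in the set costs two dimensions in each of two factors.

**Proposition 4.4.** In any simulation, if $B$ is a partner of $A$, then $\dim A\le N(\dim B_1,\dots,\dim B_r)$.

*Proof.* **Step 1: a minimal counterexample.** Take a counterexample with $\dim A+\dim B$ minimal. Write $d=\dim A$ and $e_i=\dim B_i$. Then $e_i<d$ for all $i$. Moreover $d\ge2$. Otherwise $d=1$ and $B$ is a singleton, so two distinct points of $A$ contradict (S1) and (S2).

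From now on we only consider pairs $(A',B')$ of the simulation with $A'\subseteq A$ and $B'\subseteq B$. They have the following properties, since by the properties of $N$ a violation would be a smaller counterexample.

- **(a)** If $\dim A'=d$, then $\dim B'_i=e_i$ for all $i$.
- **(b)** If $\dim A'\ge d-1$, then $\dim B'_i\ge e_i-1$ for all $i$.
- **(c)** If $\dim A'\ge d-2$, then $\dim B'_i\le e_i-2$ for at most one $i$.

Identify the affine hull of $B_i$ with $\mathbb R^{e_i}$. Identify that of $A$ with $\mathbb R^{d-1}\times\mathbb R$ in such a way that $A$ contains $A^0=W\times[-1,1]$, where $W=[0,1]^{d-1}$. Choose a partner $B^0\subseteq B$ of $A^0$.

**Step 2: the available cuts.** For $j\ge1$, put $s_j=2^{-j}$ and
$$S_j=\{x\in W: s_j\le x_1\le\tfrac98s_j\}.$$
Let $U_j$ be the non-empty open set of affine functions $h:\mathbb R^{d-1}\to\mathbb R$ such that
$$|h(x)-(2s_jx_1-s_j^2)|<s_j^2/16\quad\text{for all }x\in W.$$
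These functions satisfy $|h|<7/8$ on $W$. Furthermore,
$$h>h'\text{ on }S_j\qquad(h\in U_j,\ h'\in U_{j'},\ j\ne j').\tag{4.5}$$
Indeed, let $\mu=\max(s_j,s_{j'})$. For $x\in S_j$, the difference $h(x)-h'(x)$ exceeds
$$(x_1-s_{j'})^2-(x_1-s_j)^2-\mu^2/8\ \ge\ (7\mu/16)^2-(\mu/8)^2-\mu^2/8\ >\ 0 .$$
We write $\Gamma(h,S)$ for the graph of $h$ over $S$.

The *corners* of $W$ are the $d$ subcubes of side $1/(2d)$ at the origin and at the $d-1$ adjacent vertices. An affine function with values $\pm1$ at these $d$ vertices varies by less than $1$ on each corner. Hence, for any prescribed strict signs on the corners, the affine functions with those signs form a non-empty open cone. By rescaling the coordinates, we define the corners of any non-degenerate box, with the same property.

A *piece* of $S_j$ is a box obtained from $S_j$ by passing to a corner at most $r$ times. Its sides in the coordinates $x_2,\dots,x_{d-1}$ have length at least $(2d)^{-r}$, independently of $j$.

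We shall choose functions $h_j\in U_j$ and partners $B^j\subseteq B^{j-1}$ of the sets
$$A^j=\{(x,y)\in A^{j-1}:y\ge h_j(x)\}.$$
Every $A^j$ contains $W\times[7/8,1]$. By (4.5), it also contains all the graphs $\Gamma(h_{j'},S_{j'})$.

**Step 3: choosing the $j$-th cut.** For every $h\in U_j$, let $A(h)=\{(x,y)\in A^{j-1}:y\ge h(x)\}$ and choose a partner $B(h)\subseteq B^{j-1}$. By (a), its factors $B_i(h)$ are convex bodies. Let $\mathcal H_i$ be the countable set of hyperplanes spanned by facets of $B_i^0,\dots,B_i^{j-1}$.

For a product $E\subseteq B(h)$, call an index $i$ *new* if $E_i$ spans a hyperplane that supports $B_i(h)$ and does not belong to $\mathcal H_i$.

*Claim. There is $h\in U_j$ with the following property. Every partner of $\Gamma(h,S_j)$ inside $B(h)$ contains, for some piece $S$ of $S_j$, a partner of $\Gamma(h,S)$ with at least two new indices.*

Suppose not. For each $h$, start with $S=S_j$ and a partner $E\subseteq B(h)$ for which the property fails. If the graph over some corner of $S$ has a partner inside $E$ of smaller dimension than $E$, replace $S$ and $E$ by this corner and this partner. By (b), this can happen at most $r$ times.

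We end with a piece $S$ and a partner $E$ that has at most one new index. Let $S^1,\dots,S^d$ be the corners of $S$. By (S1), the graphs $\Gamma(h,S^l)$ have partners $E^l(h)\subseteq E$. Since the process has ended, $E^l_i(h)$ has the same affine hull as $E_i$, for all $l$ and $i$.

We now record this situation by data from a countable set. Let $\mathcal Z_i$ consist of the closed rational balls in $\mathbb R^{e_i}$, together with the singletons from a fixed countable dense subset of each hyperplane in $\mathcal H_i$. If $i$ is not new, then for each $l$ there is $Z^l_i\in\mathcal Z_i$ with
$$Z_i^l\subseteq B_i(h)\quad\text{and}\quad Z_i^l\cap E_i^l(h)\ne\emptyset.\tag{4.6}$$
If $E_i$ spans a member of $\mathcal H_i$, a singleton will do. Otherwise, by (b), $E_i$ has full dimension or spans a non-supporting hyperplane. Then a relative interior point of $E^l_i(h)$ is interior to $B_i(h)$, and a ball will do.

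If there is a new index $i_0$, choose a rational interior point $o$ of $B_{i_0}(h)$. Write the hyperplane spanned by $E_{i_0}$ as $\{x:\lambda_h(x-o)=1\}$ with $\lambda_h$ linear. Each $E_{i_0}^l(h)$ has interior points relative to this hyperplane. So there are rational vectors $v^l\in\mathbb R^{e_{i_0}}$ with
$$\lambda_h(v^l)>0\quad\text{and}\quad o+v^l/\lambda_h(v^l)\in E^l_{i_0}(h).\tag{4.7}$$

The data of $h$ are $S$, the sets $Z_i^l$ and, if there is a new index, $i_0$, $o$ and $v^1,\dots,v^d$. Only countably many values are possible. By the Baire category theorem, the data are constant on a somewhere dense set $D\subseteq U_j$. The set $D-D$ is dense in a neighbourhood of $0$. By Step 2, every pattern of strict signs on $S^1,\dots,S^d$ is therefore realized by $h'-h$ for some $h,h'\in D$.

Suppose that $h,h'\in D$ and that $h'>h$ on $S^l$. Then $\Gamma(h,S^l)$ misses $A(h')$, so $E^l(h)$ misses $B(h')$ by (S2). By (4.6), the $i$-th factors of these two products meet whenever $i$ is not new. Hence the new index $i_0$ exists, and $o+v^l/\lambda_h(v^l)\notin B_{i_0}(h')$. On the other hand, the convex set $B_{i_0}(h')$ contains $o$ and, by (4.7), also $o+v^l/\lambda_{h'}(v^l)$. We conclude that
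$$h'>h\text{ on }S^l\quad\Longrightarrow\quad\lambda_{h'}(v^l)>\lambda_h(v^l)\qquad(h,h'\in D).\tag{4.8}$$

Since $e_{i_0}<d$, there is a non-trivial linear relation $\sum_{l=1}^dc_lv^l=0$. Choose $h,h'\in D$ with $h'>h$ on $S^l$ when $c_l>0$, and $h>h'$ on $S^l$ otherwise. Then (4.8) gives
$$0=\sum_lc_l\,(\lambda_{h'}-\lambda_h)(v^l)>0 .$$
This contradiction proves the claim. Let $h_j$ be a function as in the claim, and put $B^j=B(h_j)$.

**Step 4: the limit.** Since a simulation is closed, $B^\infty=\bigcap_jB^j$ is a partner of $A^\infty=\bigcap_jA^j$. By (a), its factors are convex bodies.

By (S1), each $\Gamma(h_j,S_j)$ has a partner inside $B^\infty\subseteq B^j$. The choice of $h_j$ then provides a piece $S'_j$ of $S_j$ and a partner $F^j\subseteq B^\infty$ of $\Gamma(h_j,S'_j)$ with two indices that are new at stage $j$. Pass to a subsequence along which these are the same two indices, and along which $(\Gamma(h_j,S'_j),F^j)$ converges to a pair $(G,F)$. This pair belongs to the simulation. The uniform lower bound on the sides of pieces gives $\dim G\ge d-2$.

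Let $i$ be either of the two indices. The hyperplane $L^j$ spanned by $F_i^j$ supports $B^j_i$, and hence also $B_i^\infty$. It is spanned by a facet of $B_i^j$, so it belongs to $\mathcal H_i$ at all later stages. Therefore the $L^j$ are pairwise distinct. Lemma 4.3 gives $\dim F_i\le e_i-2$ for both indices, contradicting (c). ∎

**Theorem 4.5.** Let $n\ge1$ and $m_1\ge\dots\ge m_r\ge1$. Then
$$\mathrm{XC}_n\le_{\mathrm W}\mathrm{XC}_{m_1}\times\dots\times\mathrm{XC}_{m_r}\iff n\le m_1+\sum_{i=2}^r\lfloor m_i/2\rfloor .$$

*Proof.* Put $t=\sum_{i\ge2}\lfloor m_i/2\rfloor$. Iterating Proposition 4.2 gives $\mathrm{XC}_{m_1+t}\le_{\mathrm W}\mathrm{XC}_{m_1}\times\mathrm{XC}_2^t$. Since $\mathrm{XC}_2^{\lfloor m/2\rfloor}\le_{\mathrm W}\mathrm{XC}_m$, the inequality is sufficient.

Conversely, given a reduction, Propositions 2.6 and 4.4 and the monotonicity of $N$ yield $n\le N(m_1,\dots,m_r)=m_1+t$. ∎

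**Corollary 4.6.**

1. $\mathrm{XC}_{n+1}\nleq_{\mathrm W}\mathrm{XC}_n\times\mathrm{XC}_1^r$ for all $n,r\ge1$.
2. For $n\ge2$ and $r\ge1$, we have $\mathrm{XC}_n\le_{\mathrm W}\mathrm{XC}_2^r$ if and only if $r\ge n-1$.
3. $\mathrm{XC}_1^*<_{\mathrm W}\mathrm{XC}_2^*\equiv_{\mathrm W}\mathrm{XC}_n^*$ for all $n\ge2$.

*Proof.* Items 1 and 2 are cases of Theorem 4.5, and item 2 gives the equivalence in item 3.

Suppose that $\mathrm{XC}_2\le_{\mathrm W}\mathrm{XC}_1^*$. On the name that lists only empty balls, the reduction fixes its number $r$ of queries after reading a finite prefix. Putting this prefix in front of every input gives $\mathrm{XC}_2\le_{\mathrm W}\mathrm{XC}_1^r$, contrary to Theorem 4.5. ∎

The two theorems do not determine which dimensions can be reached by consecutive queries. We have $\mathrm{XC}_2\le_{\mathrm W}\mathrm{XC}_1\star\mathrm{XC}_1$ by [7, Proposition 3.15], and $\mathrm{XC}_4\nleq_{\mathrm W}\mathrm{XC}_1\star\mathrm{XC}_1$ by Corollary 3.5.

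**Open Question 4.7.** Does $\mathrm{XC}_3\le_{\mathrm W}\mathrm{XC}_1\star\mathrm{XC}_1$ hold?

## 5 Related work

Besides [7], the closest work is that of Kihara and Pauly [6]. They relate finite and convex choice to the problem $\mathrm{Sort}_k$ of sorting an infinite sequence over $k$ letters. They prove $\mathrm{XC}_m\le_{\mathrm W}\mathrm{Sort}_{m+1}$ by intersecting with rational affine subspaces, and $\mathrm C_{\sharp\le k+1}\nleq_{\mathrm W}\mathrm{Sort}_k$ by a priority argument. Propositions 2.3 and 3.3 are topological counterparts of these two results and owe their underlying ideas to them. The layer count is also a piecewise version of the basesize invariant (see [9]), which counts continuous pieces. The further ingredients of Theorem 3.4 are the multiplicative reduction of Proposition 3.2 and the passage to exact cardinality in Lemma 2.4.

For $a=1$, Proposition 3.2 recovers $\mathrm C_{\sharp\le b+1}\le_{\mathrm W}\mathrm{XC}_1^b$, which follows from [7, Proposition 3.9, Corollary 3.24]. Coding finite choices by nested intervals, as in Lemma 3.1, is familiar from the reduction $\mathrm C_{\{0,1\}}^*\le_{\mathrm W}\mathrm{XC}_1$ of Brattka, Le Roux, Miller and Pauly [4]. The use of the parabola in Lemma 4.1 follows the use of the moment curve in [7, Proposition 3.16].

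It was shown in [4] that $\mathrm{XC}_1\times\mathrm{XC}_1\nleq_{\mathrm W}\mathrm{XC}_1$, and that choice for connected sets has the same degree in all dimensions from two onwards. By Corollary 4.6, convex choice also stabilizes in dimension two once finitely many parallel queries are allowed.

Finally, Neumann [8] proved that finding a fixed point of a non-expansive self-map of the Euclidean cube $[0,1]^n$ is Weihrauch equivalent to $\mathrm{XC}_n$. Theorems 3.4 and 4.5 therefore give the same thresholds for repeated applications of the Browder–Göhde–Kirk theorem on cubes.
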